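\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\title{Zero-sum Ramsey numbers of hypergraphs with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite abelian group, and let $H$ be a $k$-uniform hypergraph on $n$ vertices whose number of edges is a multiple of $|\Gamma|$. The zero-sum Ramsey number $R(H,\Gamma)$ is the least $f$ such that every $\Gamma$-edge-weighted $K_f^{(k)}$ contains a copy of $H$ of total weight zero. Katz, Lian, Malekshahian and Shapiro proved that $R(H,\Gamma)=O(n)$ when $H$ is a graph of bounded degree. We decide whether this extends to hypergraphs. It does for cyclic groups, and more generally for groups of bounded rank: if $H$ has bounded degree, then $R(H,\Gamma)\le n+O(|\Gamma|)=O(n)$, and the term $O(|\Gamma|)$ is best possible. It does not for arbitrary abelian groups: there are $3$-uniform hypergraphs of maximum degree $6$ with $R(H,\Z_3^j)\ge 2^{\Omega(n^{0.63})}$, and the height of the exponential tower in such examples grows with the uniformity. For graphs of bounded degree, we sharpen the bound $O(n)$ to $n+O(|\Gamma|)$ over every finite abelian group.
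\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a $k$-uniform hypergraph, and $K_f^{(k)}$ is the complete $k$-graph on $f$ vertices. Let $\Gamma$ be a finite abelian group. A \emph{$\Gamma$-edge-weighted} $K_f^{(k)}$ is one equipped with a function $\omega:E(K_f^{(k)})\to\Gamma$. A subhypergraph is \emph{zero-sum} if the weights of its edges add up to $0$. For a $k$-graph $H$ whose number of edges $e(H)$ is a positive multiple of $|\Gamma|$, the \emph{zero-sum Ramsey number} is
\[
R(H,\Gamma)=\min\{f:\text{every $\Gamma$-edge-weighted $K_f^{(k)}$ contains a zero-sum copy of $H$}\}.
\]
It is finite by Ramsey's theorem, because a monochromatic copy is zero-sum. Bialostocki and Dierker \cite{BD90,BD92} introduced these numbers for cyclic groups, motivated by the Erd\H{o}s--Ginzburg--Ziv theorem; see also Caro's survey \cite{Caro96}. Using only the weights $0$ and $1$ shows that $R(H,\Z_{e(H)})$ is at least the two-colour Ramsey number of $H$. A zero-sum upper bound therefore strengthens the corresponding classical one.

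Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved that graphs of bounded degree have linear Ramsey numbers. The same statement for hypergraphs came about twenty-five years later, through the work of Nagle, Olsen, R\"odl and Schacht \cite{NORS}, Cooley, Fountoulakis, K\"uhn and Osthus \cite{CFKO}, and Conlon, Fox and Sudakov \cite{CFS}. The zero-sum version for graphs was obtained recently by Katz, Lian, Malekshahian and Shapiro.

\begin{thm}[\cite{KLMS}]\label{thm:KLMS}
For every $\Delta$ there is a constant $C$ such that $R(G,\Gamma)\le Cn$ for every $n$-vertex graph $G$ of maximum degree at most $\Delta$ and every finite abelian group $\Gamma$ whose order divides $e(G)$.
\end{thm}

For groups of prime order $p$ and sparse graphs with sufficiently many edges, bounds of the form $n+O(p)$ were given by Colucci and D'Emidio \cite{CD}, Shapiro \cite{Shapiro}, and Heath and Simmons \cite{HS}. Less is known for hypergraphs. There are results for particular families, such as complete hypergraphs over a fixed group \cite{AC,Caro94}. For a general $k$-graph of bounded degree one can use the Ramsey number with $|\Gamma|$ colours. However, the constant in that linear bound depends on $|\Gamma|$, and $|\Gamma|$ may be as large as $e(H)$. To our knowledge the following problem has remained open for every $k\ge3$.

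\begin{prob}\label{prob:main}
Is $R(H,\Z_q)$ linear in the number of vertices for $k$-graphs $H$ of bounded degree, uniformly over all $q$ dividing $e(H)$? Does the same hold over all finite abelian groups, as in Theorem~\ref{thm:KLMS}?
\end{prob}

In this paper we answer both questions. For a prime $p$, the \emph{$p$-rank} of $\Gamma$ is the dimension of $\Gamma/p\Gamma$ over $\Z_p$. All $p$-ranks of a cyclic group are at most $1$.

\begin{restatable}{thm}{Main}\label{thm:main}
For all integers $k\ge2$ and $\Delta,\rho\ge1$ there is a constant $C$ with the following property. Let $H$ be a $k$-graph with $n$ vertices and maximum degree at most $\Delta$. Let $\Gamma$ be a finite abelian group whose order divides $e(H)$ and whose $p$-rank is at most $\rho$ for every prime $p\le\Delta$. Then
\[
R(H,\Gamma)\le n+C|\Gamma|.
\]
\end{restatable}

Since $|\Gamma|\le e(H)\le\Delta n$, this gives $R(H,\Z_q)\le(1+C\Delta)n$, so the first question has a positive answer.

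\medskip
\noindent{\bf Remark.} The bound is sharp up to the value of $C$, by the standard example of a matching $H$. Let $q\ge 2$. In $K^{(k)}_{n+q-2}$, give weight $1$ to the edges meeting a fixed set of $q-1$ vertices, and weight $0$ to the others. Every copy of $H$ has between $1$ and $q-1$ edges of weight $1$. Hence $R(H,\Z_q)\ge n+q-1$.
\medskip

The second question has a negative answer, so the restriction on the rank cannot be removed. Put $\tau_0(x)=x$ and $\tau_{i+1}(x)=\tau_i(2^{x/2})$.

\begin{restatable}{thm}{Lower}\label{thm:lower}
Let $k$ be an odd prime and let $j\ge1$. There is a $k$-graph $H$ with fewer than $2k^{j+1}$ vertices and maximum degree at most $\binom{2k-2}{k-1}$ such that $k^j$ divides $e(H)$ and
\[
R(H,\Z_k^j)>\tau_{k-2}(2^j).
\]
\end{restatable}

For $k=3$ the maximum degree is at most $6$ and the lower bound is $2^{2^{j-1}}\ge 2^{\Omega(n^{0.63})}$. For graphs this obstruction does not arise, and we obtain the sharp form of Theorem~\ref{thm:KLMS}.

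\begin{restatable}{thm}{Graphs}\label{thm:graphs}
For every $\Delta$ there is a constant $C$ such that $R(G,\Gamma)\le n+C|\Gamma|$ for every $n$-vertex graph $G$ of maximum degree at most $\Delta$ and every finite abelian group $\Gamma$ whose order divides $e(G)$.
\end{restatable}

Our method comes from the work on divisible subdivisions by Das, Dragani\'c and Steiner \cite{DDS} and by Hou and Wang \cite{HW}. One collects disjoint switches until their sums fill a subgroup $B$, forming a \emph{connector}. If this fails, the remaining vertices are \emph{restricted} to a smaller subgroup, and one starts again there. The total loss is a geometric series. From \cite{KLMS} we take the idea of using many-valued switches before two-valued ones, together with Kneser's theorem.

Two further steps are needed here. For hypergraphs, being restricted does not give a simple formula for the weights, so we extract monochromatic cliques by taking iterated differences. Also, there may be no room for a monochromatic copy of $H$. We use a small monochromatic \emph{homomorphic image} of $H$ instead, and unfold it into a copy without changing its weight modulo $B$.

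Section 2 collects the definitions and tools. Theorems \ref{thm:main}, \ref{thm:lower} and \ref{thm:graphs} are proved in Sections 3, 4 and 5, respectively. The last section contains some remarks and open problems.

\section{Preliminaries}

In Sections 2, 3 and 5, $H$ is a $k$-graph with $n$ vertices, $m\ge1$ edges and maximum degree at most $\Delta$. We assume that $H$ has no isolated vertices, since these can be placed arbitrarily at the end. We write $q=|\Gamma|$ and $\ell=k\Delta$, and we fix a $\Gamma$-edge-weighted $K_f^{(k)}$ with weight function $\omega$. A set of vertices is \emph{monochromatic} if all its $k$-subsets have the same weight. The \emph{stabilizer} of a nonempty set $S\subseteq\Gamma$ is the subgroup $\{g:S+g=S\}$.

For $v\in V(H)$, let $N[v]$ be the union of the edges containing $v$. Thus $|N[v]|\le\ell$, and $u\in N[v]$ if and only if $v\in N[u]$. The edges containing $v$ form the \emph{star} of $v$, a $k$-graph on $N[v]$ with root $v$. The \emph{type} of $v$ is the isomorphism class of this rooted star. We identify a type with a star representing it. The number of possible types is at most some $T=T(k,\Delta)$.

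A map $\phi:V(H)\to V(K_f^{(k)})$ is \emph{locally injective} if it is injective on every $N[v]$. Its weight is then $\omega(\phi)=\sum_{e\in E(H)}\omega(\phi(e))$. An injective map is called an \emph{embedding}.

\begin{defi}[$L$-switch]
Let $L$ be a star with root $v$. An $L$-switch consists of an injection $\sigma:V(L)\setminus\{v\}\to V(K_f^{(k)})$ and a nonempty set $X$ of vertices outside the image of $\sigma$. Its vertex set is the union of $X$ and this image. Its \emph{values} are
\[
\omega_\sigma(x)=\sum_{e\in E(L)}\omega\bigl(\sigma(e\setminus\{v\})\cup\{x\}\bigr),\qquad x\in X.
\]
The switch is \emph{$t$-efficient} if $|X|=t$ and the $t$ values are distinct.
\end{defi}

The next two definitions adapt those in \cite{DDS,HW}. They refer to a subgroup $B\le\Gamma$ and to a nonempty set $\cL$ of types, which will be chosen in Lemma~\ref{lem:sites}.

\begin{defi}[$B$-connector]
A $B$-connector is a family of vertex-disjoint switches with types in $\cL$ such that the sumset of their sets of values contains a coset of $B$. Its \emph{length} is the number of switches.
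\end{defi}

\begin{defi}[$B$-restricted set]
A set $U\subseteq V(K_f^{(k)})$ is $B$-restricted if, for each $L\in\cL$ and each $L$-switch contained in $U$, the values of the switch lie in a single coset of $B$.
\end{defi}

We use the following two known results. The second is the density theorem behind the linear Ramsey bound in \cite{CFS}. Its form for $r$-partite hosts gives the form below on taking a random equipartition of the host.

\begin{thm}[Kneser \cite{Kneser}]\label{thm:kneser}
Let $X_1,\dots,X_u$ be nonempty subsets of a finite abelian group, and let $K$ be the stabilizer of $S=X_1+\dots+X_u$. Then $|S|\ge\sum_{i=1}^u|X_i+K|-(u-1)|K|$.
\end{thm}

\begin{thm}[Conlon, Fox and Sudakov \cite{CFS}]\label{thm:CFS}
For all integers $r\ge2$ and $\Delta\ge1$ and every $\varepsilon>0$ there is a constant $C$ such that the following holds for all $n'\ge1$. Every $r$-graph with $w\ge Cn'$ vertices and at least $\varepsilon\binom wr$ edges contains every $r$-partite $r$-graph with at most $n'$ vertices and maximum degree at most $\Delta$.
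\end{thm}

Let $R$ be the set of vertices of $H$ whose types are not in $\cL$. We choose $\cL$ so that $R$ is small and each type in $\cL$ is plentiful.

\begin{lem}\label{lem:sites}
There is $\eta=\eta(k,\Delta)\in(0,1)$ such that, for every real $z$ with $0<z\le n$, a nonempty set $\cL$ of types can be chosen with the following properties.

(1) $|R|\le z$.

(2) For any $L_1,\dots,L_\lambda\in\cL$ with $\lambda\le\eta z$, there are vertices $v_1,\dots,v_\lambda$ of these types such that $N[v_1],\dots,N[v_\lambda]$ and $R$ are pairwise disjoint.
\end{lem}

\begin{proof}
Let $\theta_i=T^{-1}(2\ell T)^{-i}$ for $0\le i\le T$, and let $\eta=\theta_T/(2\ell^2)$. Some type occurs at least $n/T\ge\theta_0z$ times, and there are at most $T-1$ other types. Hence, for some $0\le i<T$, no type has its number of occurrences in $[\theta_{i+1}z,\theta_iz)$. Let $\cL$ consist of the types that occur at least $\theta_iz$ times. Then $|R|\le T\theta_{i+1}z=\theta_iz/(2\ell)$, which gives (1).

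For (2), choose the vertices greedily. At most $\ell|R|\le\theta_iz/2$ vertices $v$ have $N[v]\cap R\ne\emptyset$. Each vertex already chosen excludes at most $\ell^2$ vertices, itself included. So fewer than $\theta_iz/2+\lambda\ell^2\le\theta_iz$ vertices are excluded at any step.
\end{proof}

Within a restricted set, the vertices outside $R$ can be moved freely.

\begin{lem}\label{lem:move}
Let $U$ be $B$-restricted, and let $\psi:V(H)\to U$ be locally injective. Let $\phi:V(H)\to U$ be an embedding that agrees with $\psi$ on $R$ and whose image is disjoint from $\psi(V(H)\setminus R)$. Then $\omega(\phi)-\omega(\psi)\in B$.
\end{lem}

\begin{proof}
Turn $\psi$ into $\phi$ by changing the images of the vertices outside $R$ one at a time. An intermediate map equals $\phi$ on some set $Y\supseteq R$ and equals $\psi$ outside $Y$. It is locally injective, because $\phi$ and $\psi$ are, and $\phi(Y)$ is disjoint from $\psi(V(H)\setminus Y)$. When $v$ is moved, the current images of $N[v]\setminus\{v\}$, together with $X=\{\psi(v),\phi(v)\}$, form a switch in $U$ whose type is in $\cL$. The weight changes by the difference of its two values, which lies in $B$.
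\end{proof}

\section{For general $k$}

We begin with the construction of connectors. Fix $L_0\in\cL$ and an integer $t\ge1$, and put $c=5(\ell+t)$.

\begin{lem}[Connector construction]\label{lem:connector}
Let $U$ be $B$-restricted. There is $U'\subseteq U$ with $|U\setminus U'|\le c|B|$ for which at least one of the following holds.

(1) $U\setminus U'$ is the vertex set of a $B$-connector of length at most $4|B|/t+1$.

(2) $U'$ is $B'$-restricted for some proper subgroup $B'<B$.

(3) $U'$ contains no $t$-efficient $L_0$-switch.
\end{lem}

\begin{proof}
We select disjoint switches in $U$ one by one, and $U'$ denotes the set of vertices not yet used. Translate the set of values of each selected switch so that it contains $0$. It then lies in $B$. Let $S\subseteq B$ be the sumset of these translates.

First select $u=\lceil2|B|/t\rceil$ switches of type $L_0$ that are $t$-efficient. If this cannot be completed, stop with (3). Otherwise let $K$ be the stabilizer of $S$ at this point. By Theorem~\ref{thm:kneser},
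\[
|B|\ge|S|\ge u(t-|K|)+|K|.
\]
If $|K|\le t/2$, the right-hand side exceeds $|B|$. Hence $|K|>t/2$.

Next repeat the following step as long as $S\ne B$. The stabilizer $B'$ of $S$ is a proper subgroup of $B$. If $U'$ is $B'$-restricted, stop with (2). Otherwise $U'$ contains a switch with type in $\cL$ and $|X|=2$ whose values differ by some $g\in B\setminus B'$. Select it. This replaces $S$ by the strictly larger set $S\cup(S+g)$. Both sets are unions of cosets of $K$, so $|S|$ grows by more than $t/2$. Thus the step is performed fewer than $2|B|/t$ times. If we reach $S=B$, then (1) holds.

In all cases we select at most $4|B|/t+1\le5|B|$ switches, each with at most $\ell+t$ vertices.
\end{proof}

\begin{lem}\label{lem:descent}
There are a subgroup $B\le\Gamma$ and sets $U'\subseteq U\subseteq V(K_f^{(k)})$ with $|U'|\ge f-2cq$ for which at least one of the following holds.

(a) $U$ is $B$-restricted, and $U\setminus U'$ is the vertex set of a $B$-connector of length at most $4q/t+1$.

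(b) $U'$ contains no $t$-efficient $L_0$-switch.
\end{lem}

\begin{proof}
The whole vertex set is $\Gamma$-restricted. Apply Lemma~\ref{lem:connector} to it, and whenever outcome (2) occurs, apply the lemma again to $U'$ and $B'$. The order of the subgroup at least halves each time. So the process ends with outcome (1) or (3), after at most $c(q+q/2+q/4+\cdots)\le2cq$ vertices have been removed.
\end{proof}

A $B$-connector corrects any error that lies in $B$.

\begin{lem}\label{lem:assemble}
Let $\cL$ and $z$ be as in Lemma~\ref{lem:sites}. Let $Q$ be the vertex set of a $B$-connector of length at most $\eta z$, and let $W$ be a set of at least $n$ vertices disjoint from $Q$. Suppose that $\psi_0:R\to W$ is an injection such that every embedding of $H$ into $W\cup Q$ extending $\psi_0$ has weight in $B$. Then there is a zero-sum copy of $H$.
\end{lem}

\begin{proof}
Let the switches be $(\sigma_i,X_i)$ for $1\le i\le\lambda$. Take vertices $v_i$ of the corresponding types from Lemma~\ref{lem:sites}(2). Place $N[v_i]\setminus\{v_i\}$ according to $\sigma_i$, place $R$ according to $\psi_0$, and place the vertices outside $R\cup\bigcup_iN[v_i]$ on distinct unused vertices of $W$. Every choice of images $x_i\in X_i$ for the vertices $v_i$ completes an embedding. No edge contains two of the $v_i$, so this embedding has weight $\gamma+\sum_i\omega_{\sigma_i}(x_i)$, where $\gamma$ does not depend on the choice. These weights all lie in $B$, and they cover a coset of $B$. Hence one of them is $0$.
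\end{proof}

It remains to exploit the absence of efficient switches. This is where the rank of the group enters. Call a finite abelian group \emph{admissible} if its $p$-rank is at most $\rho$ for every prime $p\le\Delta$. Quotients of admissible groups are admissible. If all prime factors of $M$ are at most $\Delta$, then the equation $Mg=0$ has at most $M^\rho$ solutions in an admissible group.

\begin{lem}\label{lem:clique}
For all integers $t\ge2$ and $r\ge k$ there is $s=s(k,\Delta,\rho,t,r)$ such that the following holds. Suppose the weights lie in an admissible group, and let $L$ be a star of $H$. Then every set of $s$ vertices containing no $t$-efficient $L$-switch has a monochromatic subset of size $r$.
\end{lem}

\begin{proof}
Order the $s$ vertices linearly. Let $v$ be the root of $L$ and let $h=|V(L)|\le\ell$.

Consider vertices $y_1<\dots<y_{h+1}$ and a linear order of $V(L)$, in which $v$ comes $i$th. Let $\sigma$ map $V(L)\setminus\{v\}$ increasingly onto the $y_j$ with $j\notin\{i,i+1\}$. Colour $\{y_1,\dots,y_{h+1}\}$ by the set of orders of $V(L)$ for which $\omega_\sigma(y_i)=\omega_\sigma(y_{i+1})$. There are at most $2^{\ell!}$ colours. By Ramsey's theorem there is a set $W_0$ whose $(h+1)$-subsets all have the same colour, and $W_0$ can be made as large as we wish by increasing $s$.

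This colour contains every order. Indeed, if some order were missing, we could place $V(L)\setminus\{v\}$ in $W_0$ in that order, leaving $t$ vertices in the position of the root, and obtain a $t$-efficient $L$-switch. Therefore, for switches in $W_0$,
\begin{equation}\label{eq:gap}
\omega_\sigma(x)=\omega_\sigma(x')\quad\text{whenever no vertex of the image of $\sigma$ lies between $x$ and $x'$.}
\end{equation}

For nonempty $J\subseteq\{1,\dots,k\}$, a \emph{$J$-box} is a sequence $Z=(Z_1,\dots,Z_k)$ of vertex sets such that $\max Z_j<\min Z_{j+1}$ for $j<k$, $|Z_j|=2$ for $j\in J$, and $|Z_j|=1$ for $j\notin J$. We call these sets its pairs and its singletons. Define
\[
\partial Z=\sum_{z_1\in Z_1,\dots,z_k\in Z_k}(-1)^{|\{j\in J:\,z_j=\max Z_j\}|}\,\omega(\{z_1,\dots,z_k\}).
\]
List the nonempty subsets of $\{1,\dots,k\}$ as $J_1,\dots,J_{2^k-1}$. Larger sets come first, and among sets of equal size those with larger minimum come first. Let $W_i$ be obtained from $W_{i-1}$ by deleting its first $\ell$ vertices, and let $D=\Delta!$.

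\begin{cla}\label{cla:box}
For $1\le i'\le i\le2^k-1$, every $J_{i'}$-box $Z$ in $W_i$ satisfies $D^i\partial Z=0$.
\end{cla}

\begin{proof}
We use induction on $i$. Only the case $i'=i$ needs proof. Write $J=J_i$.

First, $D^{i-1}\partial$ takes the same value on any two $J$-boxes in $W_{i-1}$ that have the same pairs. If the boxes differ only in the singleton at position $j$, then their $\partial$-values differ by $\pm\partial Z'$ for a $(J\cup\{j\})$-box $Z'$. The set $J\cup\{j\}$ comes earlier in the list, so $D^{i-1}\partial Z'=0$. In general, move the singletons one at a time, from left to right, as far down in $W_{i-1}$ as the order permits. This turns both boxes into the same box.

Now let $Z$ be a $J$-box in $W_i$. Choose an edge $e_0=\{u_1,\dots,u_k\}$ of $L$, labelled so that $v$ belongs to $P=\{u_j:j\in J\}$. Fix an injection of $V(L)\setminus e_0$ into $W_{i-1}\setminus W_i$. Extend it to $V(L)$ in all $2^{|J|}$ ways that send each $u_j$ into $Z_j$. Add up the total weights of the resulting copies of $L$, with the signs used in the definition of $\partial Z$. By \eqref{eq:gap}, two copies that differ only at $v$ cancel. Hence this sum is $0$.

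We compute the same sum edge by edge. An edge not containing $P$ contributes $0$. An edge $e\supseteq P$ contributes $\partial Z^e$, where $Z^e$ is a $J^e$-box in $W_{i-1}$ with the same pairs as $Z$. In particular $|J^e|=|J|$. The vertices outside $e_0$ were placed below all of $Z$, so every singleton of $Z^e$ above the first pair is also a singleton of $Z$. There are two possibilities.
\begin{itemize}
\item $Z^e$ contains all singletons of $Z$ above the first pair. Then $J^e=J$, and so $D^{i-1}\partial Z^e=D^{i-1}\partial Z$.
\item $Z^e$ misses one of them. Then $\min J^e>\min J$, so $J^e$ comes earlier in the list and $D^{i-1}\partial Z^e=0$.
\end{itemize}
Let $b$ be the number of edges of the first kind. The edge $e_0$ is one of them, so $1\le b\le\Delta$. We obtain $bD^{i-1}\partial Z=0$. Since $b$ divides $D$, the claim follows.
\end{proof}

Let $M=D^{2^k-1}$. By Claim~\ref{cla:box} for the sets $J$ of size one, $M\omega(e)$ does not change when one vertex of a $k$-set $e\subseteq W_{2^k-1}$ is moved within $W_{2^k-1}$ without passing another vertex of $e$. Such moves turn every $k$-set into the first $k$ vertices of $W_{2^k-1}$. Thus $M\omega$ is constant on the $k$-subsets of $W_{2^k-1}$, and $\omega$ takes at most $M^\rho$ values on them. If $s$ is large enough, Ramsey's theorem gives a monochromatic subset of size $r$.
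\end{proof}

We next turn these cliques into a monochromatic image of $H$. The space required depends only on the number of vertices that have to be kept distinct.

\begin{lem}\label{lem:image}
For every $t\ge2$ there is $C_0=C_0(k,\Delta,\rho,t)$ such that the following holds. Suppose the weights lie in an admissible group. Let $L$ be a star of $H$, let $Y\subseteq V(H)$, and let $W$ be a set of at least $C_0(|Y|+1)$ vertices containing no $t$-efficient $L$-switch. Then there are a set $A\subseteq W$ of size $\ell^2$ and a locally injective map $\psi:V(H)\to W$ such that

(1) $\psi$ maps $Y$ injectively into $W\setminus A$, and maps $V(H)\setminus Y$ into $A$;

(2) all the edges $\psi(e)$, $e\in E(H)$, have the same weight.
\end{lem}

\begin{proof}
Put $a=\ell^2$ and $w=|W|$, and take $s$ from Lemma~\ref{lem:clique} with $r=2a$. Every $s$-subset of $W$ contains a monochromatic $2a$-set. By double counting, at least a proportion $\varepsilon=\binom{s}{2a}^{-1}$ of the $2a$-subsets of $W$ are monochromatic. By averaging, there is an $a$-set $A\subseteq W$ for which the $a$-graph
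\[
\mathcal F=\{F\subseteq W\setminus A:\ |F|=a\text{ and }A\cup F\text{ is monochromatic}\}
\]
has at least $\varepsilon\binom{w-a}{a}$ edges. Since $a\ge k$, the sets $A\cup F$ with $F\in\mathcal F$ all have the same colour as $A$.

Each vertex of $H$ shares a set $N[v]$ with fewer than $a$ other vertices. So we may partition $V(H)$ into classes $V_1,\dots,V_a$, each of which meets every $N[v]$ in at most one vertex. For each edge $e$ meeting $Y$, enlarge $e\cap Y$ to an $a$-set $\hat e$ by adding one new vertex to each class that $e\cap Y$ misses. Use different new vertices for different edges. The sets $\hat e$ form an $a$-partite $a$-graph with maximum degree at most $\Delta$ and at most $(a\Delta+1)|Y|$ vertices. If $C_0$ is large enough, it embeds into $\mathcal F$ by Theorem~\ref{thm:CFS}.

Define $\psi$ on $Y$ by this embedding, and send $V_i\setminus Y$ to the $i$th vertex of $A$. This map is locally injective and satisfies (1). Every $\psi(e)$ lies in $A\cup F$ for some $F\in\mathcal F$, which gives (2).
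\end{proof}

We now recall the main theorem and prove it.

\Main*

\begin{proof}
Let $\eta$ be given by Lemma~\ref{lem:sites}, and put $t_0=\lceil8\Delta/\eta\rceil$. Note that $q\le m\le\Delta n$. If $n<2/\eta$, then $n$ and $q$ are both bounded in terms of $k$ and $\Delta$, and the result follows from Ramsey's theorem. So assume $n\ge2/\eta$, and set
\[
(z,t)=\begin{cases}(5q/\eta,\ 1),&\text{if }n\ge5q/\eta,\\ (n,\ t_0),&\text{if }n<5q/\eta.\end{cases}
\]
In both cases $z\le\min\{n,5q/\eta\}$ and
\begin{equation}\label{eq:length}
4q/t+1\le\eta z.
\end{equation}
Indeed, in the first case $4q+1\le5q$, and in the second $4q/t+1\le\eta n/2+1\le\eta n$.

Choose $\cL$ by Lemma~\ref{lem:sites}, and let $C_0$ be given by Lemma~\ref{lem:image} for $t_0$. Let $f=n+Cq$, and apply Lemma~\ref{lem:descent}. If $C$ is large enough in terms of $k$, $\Delta$ and $\rho$, the resulting set $U'$ satisfies
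\[
|U'|\ge n+\ell^2+C_0(z+1).
\]

\medskip
\noindent{\bf Case 1.} Outcome (b) of Lemma~\ref{lem:descent} holds.

Any $\ell$ vertices contain a $1$-efficient $L_0$-switch. Hence $t=t_0$ and $z=n$. Lemma~\ref{lem:image}, with $W=U'$ and $Y=V(H)$, gives a monochromatic copy of $H$. It is zero-sum because $q$ divides $m$.

\medskip
\noindent{\bf Case 2.} Outcome (a) of Lemma~\ref{lem:descent} holds.

Reduce all weights modulo $B$. The group $\Gamma/B$ is admissible. Since $U$ is $B$-restricted, $U'$ contains no $t_0$-efficient $L_0$-switch for the reduced weights. As $|R|\le z$, we may apply Lemma~\ref{lem:image} with $W=U'$ and $Y=R$. We obtain a set $A$ and a locally injective map $\psi$ under which all $m$ edges have the same weight modulo $B$. Since $q$ divides $m$, we have $\omega(\psi)\in B$.

By Lemma~\ref{lem:move}, every embedding of $H$ into $U\setminus A$ that agrees with $\psi$ on $R$ also has weight in $B$. Now apply Lemma~\ref{lem:assemble} with $Q=U\setminus U'$, $W=U'\setminus A$ and $\psi_0=\psi|_R$. The connector is short enough by \eqref{eq:length}, and $|W|\ge n$. This gives a zero-sum copy of $H$.
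\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We need the classical colouring of shift graphs, which goes back to Erd\H{o}s and Hajnal \cite{EH}. Its short proof is included.

\begin{lem}\label{lem:shift}
Let $r\ge1$, and let $x\ge2$ be an even integer. The $r$-subsets of $\{1,\dots,\tau_{r-1}(x)\}$ can be coloured with $x$ colours so that $\{y_1,\dots,y_r\}$ and $\{y_2,\dots,y_{r+1}\}$ have different colours whenever $y_1<\dots<y_{r+1}$.
\end{lem}

\begin{proof}
For $r=1$, give every element its own colour. Suppose the lemma holds for $r$. Since $\tau_r(x)=\tau_{r-1}(2^{x/2})$, the $r$-subsets of $\{1,\dots,\tau_r(x)\}$ have such a colouring by binary strings of length $x/2$. Given an $(r+1)$-set, let $\mathbf s$ and $\mathbf s'$ be the strings of its first $r$ and its last $r$ elements. These strings are different. Colour the set by $(i,\mathbf s_i)$, where $i$ is the first position in which they differ. This uses at most $x$ colours.

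Let $y_1<\dots<y_{r+2}$, and suppose that $\{y_1,\dots,y_{r+1}\}$ has strings $\mathbf s,\mathbf s'$ and colour $(i,\mathbf s_i)$. The colour of $\{y_2,\dots,y_{r+2}\}$ has the form $(i',\mathbf s'_{i'})$. If $i'=i$, then $\mathbf s'_{i'}\ne\mathbf s_i$. So the two colours differ.
\end{proof}

\Lower*

\begin{proof}
The $k$-graph $K_{2k-1}^{(k)}$ has
\[
\mu=\binom{2k-1}{k-1}=\prod_{i=1}^{k-1}\frac{k+i}{i}\equiv1\pmod k
\]
edges. Choose $0\le b<k^j$ with $1+b\mu\equiv0\pmod{k^j}$. Let $H$ be the disjoint union of a single edge and $b$ copies of $K_{2k-1}^{(k)}$. Then $k^j$ divides $e(H)$, the number of vertices is $k+b(2k-1)<2k^{j+1}$, and the maximum degree is at most $\binom{2k-2}{k-1}$.

Let $f=\tau_{k-2}(2^j)$. By Lemma~\ref{lem:shift}, there is a colouring $\alpha$ of the $(k-1)$-subsets of $\{1,\dots,f\}$ by the elements of $\{0,1\}^j\subseteq\Z_k^j$ such that no $k$-set has all its $(k-1)$-subsets of the same colour. Define
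\[
\omega(e)=\sum_{P\subseteq e,\ |P|=k-1}\alpha(P).
\]
A sum of $k$ vectors from $\{0,1\}^j$ vanishes in $\Z_k^j$ only if all the vectors are equal. Hence every edge has nonzero weight. On the other hand, each $(k-1)$-subset of a copy of $K_{2k-1}^{(k)}$ lies in exactly $k$ edges of that copy, so the copy has total weight $0$. The weight of any copy of $H$ is therefore the weight of its isolated edge, which is not $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graphs}}

For graphs, the weights on a restricted set can be described explicitly, and this replaces Lemma~\ref{lem:image}. Weights on the vertices, and the grouping of vertices by degree sums, are used in a similar way in \cite{KLMS}.

\Graphs*

\begin{proof}
Write $H=G$ and $k=2$, so that the type of a vertex is its degree. Let $\eta$ be given by Lemma~\ref{lem:sites}. If $n<5q/\eta$, the result follows from Theorem~\ref{thm:KLMS}. Assume $n\ge5q/\eta$. Choose $\cL$ by Lemma~\ref{lem:sites} with $z=5q/\eta$, let $f=n+Cq$, and apply Lemma~\ref{lem:descent} with $t=1$. For $C$ large enough we have $|U'|\ge n+2\Delta q+3$. Thus outcome (b) is impossible. So $U$ is $B$-restricted, and $U\setminus U'$ is the vertex set of a $B$-connector of length at most $4q+1\le\eta z$.

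Let $\bar\omega$ denote the weights modulo $B$. Let $g$ be the greatest common divisor of $q$ and the degrees in $\cL$. Then $1\le g\le\Delta$.

\begin{cla}\label{cla:potential}
There are $\gamma\in\Gamma/B$ and $\alpha:U\to\Gamma/B$ with $g\alpha=0$ such that $\bar\omega(xy)=\gamma+\alpha(x)+\alpha(y)$ for all distinct $x,y\in U$.
\end{cla}

\begin{proof}
Fix distinct $x,x'\in U$ and a degree $d\in\cL$. Since $U$ is $B$-restricted, the function $y\mapsto\bar\omega(xy)-\bar\omega(x'y)$ sums to $0$ over every $d$-subset of $U\setminus\{x,x'\}$. Comparing $d$-subsets that differ in one vertex shows that this function is constant. Call its value $\delta(x,x')$. Then $d\,\delta(x,x')=0$ for every $d\in\cL$, and hence $g\,\delta(x,x')=0$.

Set $\delta(x,x)=0$. Evaluating at a fourth vertex gives $\delta(x,x')+\delta(x',x'')=\delta(x,x'')$. Fix $x_0\in U$ and put $\alpha(x)=\delta(x,x_0)$, so that $\delta(x,x')=\alpha(x)-\alpha(x')$. Then $\bar\omega(xy)-\alpha(x)-\alpha(y)$ takes the same value on any two edges with a common vertex. It is therefore constant.
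\end{proof}

We have $m\gamma=0$, and $g$ divides the degree of every vertex outside $R$. By Claim~\ref{cla:potential}, every embedding $\phi$ of $H$ into $U$ satisfies
\begin{equation}\label{eq:potential}
\bar\omega(\phi)=\sum_{v\in R}\deg(v)\,\alpha(\phi(v)).
\end{equation}
Moreover, $\sum_{v\in R}\deg(v)\equiv2m\equiv0\pmod g$. Among any $g$ integers there is a nonempty subfamily whose sum is divisible by $g$. Removing such subfamilies repeatedly, we partition $R$ into sets of size at most $g$, each with degree sum divisible by $g$.

Map these sets one after another injectively into $U'$, each onto unused vertices with a common value of $\alpha$. This is possible because $\alpha$ takes at most $q$ values and at least $\Delta q$ vertices are always unused. Call the resulting injection $\psi_0$. By \eqref{eq:potential}, every embedding of $H$ into $U$ extending $\psi_0$ has weight in $B$. Lemma~\ref{lem:assemble}, with $Q=U\setminus U'$ and $W=U'$, now gives a zero-sum copy of $H$.
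\end{proof}

\section{Concluding remarks}

For $k$-graphs of bounded degree we have shown that
\[
R(H,\Gamma)\le n+O(|\Gamma|)
\]
when $\Gamma$ has bounded rank, and for every finite abelian group when $k=2$. Already for $k=3$, the number $R(H,\Z_3^j)$ can be exponential in a power of $n$. The proofs in Sections 4 and 5 explain the difference. A weighting that is invisible to most switches can be built from a function on $(k-1)$-sets. For graphs this is a function on vertices, and the pigeonhole principle deals with it. For $k\ge3$ it poses a Ramsey problem of its own, with a number of colours that can be a power of $|\Gamma|$. This suggests the following questions.

\begin{prob}
1. Is $R(H,\Gamma)\le n+2^{|\Gamma|^{O(1)}}$ for all $3$-graphs $H$ of bounded degree and all finite abelian groups $\Gamma$ whose order divides $e(H)$? By Theorem~\ref{thm:lower}, this would be best possible.

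2. Is there a function $n_0(k,\Delta,q)$ such that, for $n\ge n_0$, the bound $R(H,\Z_q)\le n+Cq$ holds with $C$ depending only on $k$?
\end{prob}

Our constant $C$ comes from repeated applications of Ramsey's theorem, and we have not tried to optimize it. The bound on the maximum degree is used to find many disjoint stars in Lemma~\ref{lem:sites}. For this reason the argument does not address the conjecture in \cite{KLMS} that Theorem~\ref{thm:KLMS} extends to graphs of bounded degeneracy.

\end{document}
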